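\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large \textbf{Associativity Equations, Ordered Exponentials,
and an Elementary Realization of Frobenius Manifolds as Submanifolds}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of Mokhov's theorem that a Frobenius
manifold of dimension $N$ is locally a potential flat torsionless
submanifold of a pseudo-Euclidean space of dimension $2N$, unique up to
motions. The submanifold is given by a matrix version of the formula that
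recovers a plane curve from its curvature, and its normals are its tangent
vectors multiplied by an imaginary constant. The proof needs neither the
Bonnet theorem nor the Frobenius integrability theorem, and it quotes no
existence or uniqueness theorem for differential equations. It uses only
integration of closed 1-forms on a ball and comparison with the
exponential series.
\end{abstract}

\section{Introduction. Associativity equations and \\
the realization theorem}

This paper gives an elementary proof of the realization theorem of Mokhov
\cite[Theorem 4.4]{M1}, stated below as Theorem \ref{main}. As in
\cite{M1}, we use only the following local description of a Frobenius
manifold (see \cite{D}). Let the flat coordinates $u=(u^1,\ldots,u^N)$ range
over an open ball $U\subset\R^N$ centred at the origin, and let
$e_1,\ldots,e_N$ be the standard basis. The metric is a constant
nondegenerate symmetric matrix $\eta=(\eta_{ij})$,
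$\eta_{ij}=\langle e_i,e_j\rangle$, with inverse $(\eta^{ij})$. The
multiplication is
\begin{equation}
e_i\circ e_j=c^k_{ij}e_k,\qquad c^k_{ij}=\eta^{kl}\Phi_{lij},
\label{mult}
\end{equation}
where the smooth function $\Phi$ satisfies the associativity equations
\begin{equation}
\Phi_{ijk}\,\eta^{kl}\,\Phi_{lpq}=\Phi_{ipk}\,\eta^{kl}\,\Phi_{ljq}.
\label{ass}
\end{equation}
Here $\pa_i=\pa/\pa u^i$, $\Phi_{ijk}=\pa_i\pa_j\pa_k\Phi$, and repeated
indices are summed. The signature of $\eta$ is arbitrary. We assume no unit,
Euler field, semisimplicity or analyticity.

Let $C_i(u)$ be the matrix of multiplication by $e_i$, so that
$C_ie_j=c^k_{ij}e_k$. For every function $\Phi$, the symmetry of partial
derivatives gives
\begin{equation}
C_ie_j=C_je_i,\qquad \pa_iC_j=\pa_jC_i,\qquad
\langle C_ia,b\rangle=\langle a,C_ib\rangle .
\label{sym}
\end{equation}
The two sides of (\ref{ass}) are the $(i,q)$ entries of $\eta C_jC_p$ and
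$\eta C_pC_j$. Hence the associativity equations say that
\begin{equation}
C_iC_j=C_jC_i. \label{comm}
\end{equation}

Mokhov's proof, in \cite{M1} and in the later accounts \cite{M2,M3},
reduces the Gauss, Codazzi and Ricci equations to (\ref{ass}) and then
quotes the pseudo-Euclidean Bonnet theorem. The construction of the
submanifold is contained in that theorem. Its usual proof identifies the
three fundamental equations with the compatibility conditions of a system
for $2N$ tangent and normal vectors, solves this system by the Frobenius
integrability theorem, and checks that the solution has the right scalar
products. The linear system to be solved for a given Frobenius manifold is
written out in \cite{M2,M3}. A second route is indicated by Totaro
\cite[Section 2]{T}. Using Kito's equivalence between (\ref{ass}) and flat
Hessian metrics \cite{K}, he notes that the associativity equations describe
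flat Lagrangian submanifolds in signature $(N,N)$, and that those of
$\mathbb{C}^N$ are another real form of the problem. This route needs affine
coordinates for a flat connection, so it too rests on the integrability
theorem. Terng and Wang \cite{TW} study families of flat Lagrangian
submanifolds of $\mathbb{C}^N$ with nondegenerate normal bundle by means of
a Lax pair.

Our model is the case $N=1$, where no general theory is needed. The plane
curve with curvature $\Phi'''$ and its normal are
\[
r=\int e^{z\Phi''}du,\qquad n=z\,r',\qquad z=\sqrt{-1}.
\]
We show that the same recipe works for every $N$ and every signature, with
an ordered exponential of the matrices $zC_i$. Two things make the proof
short. First, by (\ref{comm}) each term of this exponential is the primitive
of a closed 1-form, so no integrability theorem is required. Second, the
normals are not unknowns. They are constant multiples of $z\,\pa_ir$, and the
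single identity $\pa_i\pa_jr=z\,c^k_{ij}\pa_kr$ gives both the second
fundamental forms and the vanishing of the torsion.

The ingredients are not new. The last identity is Dubrovin's equation for
deformed flat coordinates. Its solution by recursion in powers of $z$, and
the pairing between solutions at $z$ and $-z$, are also his \cite{D}. The
series is the Peano--Baker series, whose terms are iterated integrals in the
sense of Chen \cite{C}. The relation between tangents and normals is the
Lagrangian property used in \cite{T,TW}, and the uniqueness argument is the
classical one. Our contribution is to combine them into a direct proof of
the full theorem. The existence proof consists of Lemma \ref{exp} and
Theorem \ref{exist}. We also prove the converse statements of
\cite[Section 4]{M1}. The integrability results of \cite[Section 3]{M1} are
not part of the realization theorem and are not treated here.

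\section{Potential flat torsionless submanifolds \\
in pseudo-Euclidean spaces}

Let $E$ be a real vector space of dimension $2N$ with a nondegenerate
symmetric bilinear form $(\cdot,\cdot)$. For a map $r\colon U\to E$ we write
$r_i=\pa_ir$ and $r_{ij}=\pa_i\pa_jr$. In flat coordinates, Definition 4.1 of
\cite{M1} reads as follows.

\begin{Def}
Smooth maps $r,n_1,\ldots,n_N\colon U\to E$ define a {\rm potential flat
torsionless submanifold} with data $(\eta,\mu,\Phi)$ if
\begin{gather}
(r_i,r_j)=\eta_{ij},\qquad (r_i,n_j)=0,\qquad (n_i,n_j)=\mu_{ij},
\label{gram}\\
(r_{ij},n_k)=\Phi_{ijk},\qquad (\pa_in_j,n_k)=0. \label{second}
\end{gather}
Here $\mu=(\mu_{ij})$ is a constant nondegenerate symmetric matrix, with
inverse $(\mu^{ij})$, and $\Phi$ is a smooth function on $U$.
\end{Def}

Conditions (\ref{gram}) say that the first fundamental form is $\eta$ and
that the $n_i$ are a basis of normals. In particular, $r$ is an immersion and
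the $2N$ vectors $r_i,n_i$ are a basis of $E$ at each point. Conditions
(\ref{second}) prescribe the second fundamental forms and say that the
torsion forms vanish. The construction in \cite{M1} uses
$\mu^{ij}=c\,\eta^{ij}$, that is, $\mu=\eta/c$, where $c\neq0$ is an
arbitrary fixed constant.

The following computation is needed only for uniqueness and for the
converse. The functions $T_{ijk}=(r_{ij},r_k)$ are symmetric in $i,j$. They
are skew-symmetric in $j,k$, since $(r_j,r_k)$ is constant. Therefore
$T_{ijk}=-T_{kij}=T_{jki}=-T_{ijk}$, and $r_{ij}$ is normal. By
(\ref{second}), $\pa_in_j$ is tangent, and
$(\pa_in_j,r_k)=-(n_j,r_{ik})=-\Phi_{ijk}$. We now know the scalar products
of $r_{ij}$ and $\pa_in_j$ with all the basis vectors, which gives the Gauss
and Weingarten decompositions.

\begin{lem}\label{gw}
Conditions {\rm (\ref{gram})} and {\rm (\ref{second})} imply
\begin{equation}
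r_{ij}=\Phi_{ijk}\,\mu^{kl}n_l,\qquad \pa_in_j=-c^k_{ij}r_k. \label{dec}
\end{equation}
\end{lem}

\section{The ordered exponential of a solution \\
of the associativity equations}

Let $\Phi$ satisfy (\ref{ass}) and fix $c\neq0$. Adjoin to $\R$ a symbol $z$
with
\[
z^2=-c .
\]
The resulting commutative algebra $\R\oplus z\R$ is the algebra of complex
numbers if $c>0$ and of split-complex numbers if $c<0$. The sign of $c$ plays
no part in the argument.

Recall that if smooth functions $a_i$ on $U$, with vector or matrix values,
satisfy $\pa_ja_i=\pa_ia_j$, then
\begin{equation}
\pa_j\int_0^1u^ia_i(tu)\,dt=\int_0^1\frac{d}{dt}\bigl(t\,a_j(tu)\bigr)\,dt
=a_j(u). \label{poin}
\end{equation}
Define real $N\times N$ matrix functions by $P_{-1}=0$, $P_0=I$ and
\begin{equation}
P_{m+1}(u)=\int_0^1P_m(tu)\,u^iC_i(tu)\,dt,\qquad m\geq0. \label{rec}
\end{equation}
We claim that
\begin{equation}
\pa_iP_m=P_{m-1}C_i,\qquad m\geq0. \label{der}
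\end{equation}
This is clear for $m=0$. If it holds for $m$, then
\[
\pa_j(P_mC_i)=P_{m-1}C_jC_i+P_m\,\pa_jC_i
\]
is symmetric in $i,j$ by (\ref{sym}) and (\ref{comm}), so (\ref{poin}) gives
the claim for $m+1$.

On any closed ball in $U$ centred at the origin, choose $K$ such that
$\|v^iC_i(u)\|\leq K|v|$ for all $v\in\R^N$. Here $|\cdot|$ is the standard
Euclidean norm and $\|\cdot\|$ is its operator norm. Induction in
(\ref{rec}) gives $\|P_m(u)\|\leq(K|u|)^m/m!$. Hence the series
\begin{equation}
F=\sum_{m\geq0}z^mP_m
=\sum_{m\geq0}(-c)^mP_{2m}+z\sum_{m\geq0}(-c)^mP_{2m+1} \label{F}
\end{equation}
converges locally uniformly on $U$. By (\ref{der}), so do the series of its
first derivatives, and their sums are $zFC_i$. Thus $F$ is of class $C^1$
with $\pa_iF=zFC_i$, and this equation shows inductively that $F$ is smooth.
We record the result.

\begin{lem}\label{exp}
The matrix function {\rm (\ref{F})} is smooth on $U$ and satisfies
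\[
\pa_iF=zFC_i,\qquad F(0)=I.
\]
\end{lem}

\section{Realization of Frobenius manifolds as \\
potential flat torsionless submanifolds}

We first show that the associativity equations are necessary.

\begin{teo}\label{conv}
The function $\Phi$ of any potential flat torsionless submanifold satisfies
{\rm (\ref{ass})}. Hence the Weingarten operators $-C_i$ and the first
fundamental form make each tangent space a Frobenius algebra with
multiplication {\rm (\ref{mult})}.
\end{teo}

\begin{pf}
Differentiate $(\pa_jn_i,n_q)=0$ with respect to $u^p$ and use (\ref{dec}):
\[
-(\pa_p\pa_jn_i,n_q)=(\pa_jn_i,\pa_pn_q)=\Phi_{ijk}\,\eta^{kl}\,\Phi_{lpq}.
\]
The left side is symmetric in $j,p$, which is (\ref{ass}). The Weingarten
operators are read off from (\ref{dec}). Commutativity of the multiplication
and invariance of the metric are part of (\ref{sym}).
\end{pf}

The symmetry just used is the Ricci equation. Differentiating
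$(r_{ij},r_q)=0$ instead gives the Gauss equation, which is the same symmetry
for $\Phi_{ijk}\mu^{kl}\Phi_{lpq}$. For $\mu=\eta/c$ the two coincide, as
stated in \cite[Theorem 4.1]{M1}.

We now construct the submanifold. Let $E=\R^N\oplus z\R^N$, with the scalar
product
\begin{equation}
(a+zb,\;a'+zb')=\langle a,a'\rangle+c\,\langle b,b'\rangle . \label{amb}
\end{equation}
This is a pseudo-Euclidean space of dimension $2N$. Matrices with entries in
$\R\oplus z\R$ act on it as real linear operators commuting with $z$.

\begin{teo}\label{exist}
Let $\Phi$ satisfy {\rm (\ref{ass})} on $U$, let $c\neq0$, and let $F$ be the
series {\rm (\ref{F})}. Then
\begin{equation}
r(u)=\int_0^1F(tu)\,u\,dt,\qquad n_i=\frac{z}{c}\,r_i \label{r}
\end{equation}
define a potential flat torsionless submanifold of $E$ with data
$(\eta,\eta/c,\Phi)$.
\end{teo}

\begin{pf}
The vector $\pa_j(Fe_i)=zFC_je_i=z\,c^k_{ij}Fe_k$ is symmetric in $i,j$. So
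(\ref{poin}) gives
\begin{equation}
r_i=Fe_i,\qquad r_{ij}=z\,c^k_{ij}r_k. \label{key}
\end{equation}

The operator $zC_i$ is skew-adjoint on $E$, because by (\ref{sym}) the form
\[
\bigl(zC_i(a+zb),\;a'+zb'\bigr)
=c\,\langle C_ia,b'\rangle-c\,\langle C_ib,a'\rangle
\]
is skew-symmetric. Writing $*$ for the adjoint with respect to (\ref{amb}),
we get from Lemma \ref{exp}
\[
\pa_i(FF^*)=F\bigl(zC_i+(zC_i)^*\bigr)F^*=0 .
\]
Since $F(0)=I$, it follows that $F^*=F^{-1}$, so each $F(u)$ is an isometry
of $E$. It sends $e_i$ to $r_i$ and $ze_i/c$ to $n_i$. By (\ref{amb}), this
proves (\ref{gram}) with $\mu=\eta/c$.

Finally, the second equation of (\ref{key}) and its product with $z/c$ read
\[
r_{ij}=c\,c^k_{ij}n_k,\qquad \pa_in_j=-c^k_{ij}r_k .
\]
Their scalar products with $n_l$ are $(r_{ij},n_l)=\Phi_{ijl}$ and
$(\pa_in_j,n_l)=0$, which is (\ref{second}).
\end{pf}

\begin{teo}[Mokhov]\label{main}
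Let $c\neq0$. Every point of an $N$-dimensional Frobenius manifold, with
metric $\eta$ and potential $\Phi$, has a neighbourhood that embeds in a
pseudo-Euclidean space of dimension $2N$ as a potential flat torsionless
submanifold with data $(\eta,\eta/c,\Phi)$. The Frobenius structure of the
submanifold is the given one. Any two submanifolds with these data differ by
a motion.
\end{teo}

\begin{pf}
Centre the flat coordinates at the point. The immersion (\ref{r}) is an
embedding on a smaller ball. Its metric is $\eta$ and its Weingarten
operators are $-C_i$, so it carries the given Frobenius structure.

Let $\tilde r,\tilde n_i$ be another submanifold with the same data, in a
space $\tilde E$. Define linear maps $M(u)\colon E\to\tilde E$ by
\[
Mr_j=\tilde r_j,\qquad Mn_j=\tilde n_j .
\]
They depend smoothly on $u$ and are isometries by (\ref{gram}).
Differentiate these two equations. Both bases satisfy (\ref{dec}) with the
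same coefficients, so
\[
(\pa_iM)r_j=\tilde r_{ij}-Mr_{ij}=0,\qquad
(\pa_iM)n_j=\pa_i\tilde n_j-M\pa_in_j=0 .
\]
Hence $M$ is constant. Then $\pa_j(\tilde r-Mr)=0$, and
$\tilde r=Mr+{\rm const}$.
\end{pf}

\begin{rem}
{\rm Uniqueness refers to a fixed $c$, as it does in \cite{M1}, where $\mu$
is chosen before the Bonnet theorem is applied. This cannot be avoided. For
$N=1$, $\eta=1$ and $\Phi=u^3/6$, formula (\ref{r}) gives $r=(e^{zu}-1)/z$.
This is a circle of radius $1/\sqrt c$ if $c>0$ and a branch of a hyperbola
if $c<0$. The matrices $P_m$ do not depend on $c$, so one recursion gives the
whole family.}
\end{rem}

\begin{rem}
{\rm The rule $X\mapsto n_X=z\,dr(X)/c$ assigns a normal to each tangent
vector and does not depend on coordinates. The second fundamental form along
$n_X$ is $\nabla^3\Phi(X,\cdot,\cdot)$, where $\nabla$ is the Levi-Civita
connection, and the Weingarten operator is $Y\mapsto-X\circ Y$. These tensor
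identities were proved above in flat coordinates, and they give the formulas
of \cite{M1} in arbitrary coordinates. For a complex Frobenius manifold all
the proofs hold with $\mathbb{C}$ in place of $\R$, holomorphic maps and
complex bilinear forms, $z$ remaining a formal symbol.}
\end{rem}

\begin{rem}
{\rm Some analytic step such as the summation of (\ref{F}) must occur in any
proof. Take $N=2$, $\eta_{12}=1$, $\eta_{11}=\eta_{22}=0$ and
$\Phi=\frac12(u^1)^2u^2+f(u^2)$. Then $C_1=I$, so (\ref{ass}) holds for every
smooth $f$. Equations (\ref{dec}) with $\mu=\eta/c$ give $\pa_2r_1=c\,n_2$
and $\pa_2^2r_1=-cf'''r_1$. Since $r_1$ and $n_2$ are linearly independent,
the components of $r_1(0,u^2)$ include two independent solutions of
$y''=-cf'''y$. The realization theorem therefore contains the local existence
theorem for the equation $y''=qy$ with an arbitrary smooth coefficient $q$.}
\end{rem}

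\end{document}
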